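\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Grb}{\overline{\mathrm{Gr}}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\wt}{\mathrm{wt}}
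\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A Langlands dual form of the coherence conjecture]{A Langlands dual form of the coherence conjecture of Pappas and Rapoport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the coherence theorem of Zhu, refined by Hong and Yu, the character of the space of sections of an ample line bundle on an admissible union of affine Schubert varieties depends, up to a shift, only on the central charge.

We show that this character counts the irreducible components of a degeneration attached to the Langlands dual affine root system. Pull back an Iwahori-level global Schubert variety along a ramified cover of degree $N$. The crepant divisors over its special fiber then give the Schubert expansion, in equivariant $K$-theory, of every line bundle of central charge $N$ on the dual admissible locus. This holds in all affine types and for all dominant coweights. The proof determines all log canonical places of the degeneration, and identifies those of multiplicity one with Lakshmibai--Seshadri paths of the dual algebra.
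\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pappas and Rapoport \cite{PR} formulated the coherence conjecture in order to control the special fibers of local models of Shimura varieties. Zhu \cite{Zhu} proved it by studying global Schubert varieties, and Hong and Yu \cite{HY} strengthened it to a statement about representations. In this paper we show that the two parameters of this theory are exchanged by Langlands duality. The central charge of a line bundle on one side becomes the ramification index of a base change on the other, and sections of the line bundle become irreducible components of a special fiber.

Let $G$ be a simple adjoint group with Langlands dual group $\check G$. In this introduction the ground field is $\mathbb C$ and the loop group is untwisted. For $w$ in the extended affine Weyl group, let $X_w$ be the Schubert variety in the affine flag variety $\Fl$. A dominant coweight $\mu$ determines a Schubert variety $\Grb_\mu$ in the affine Grassmannian, and an admissible locus
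\[
\cA(\mu)=\bigcup_{w\in\Adm(\mu)}X_w\subset\Fl .
\]
Here $\Adm(\mu)$ consists of the elements lying below the translation by some Weyl conjugate of $\mu$. Let $L$ be the line bundle of central charge one on the affine Grassmannian.

\begin{thm}[\cite{Zhu,HY}]\label{thm_coh}
Let $\sL$ be an ample line bundle of central charge $N$ on a partial affine flag variety. Its space of sections over the image of $\cA(\mu)$ has the same dimension as $H^0(\Grb_\mu,L^N)$, and the same torus character up to a shift.
\end{thm}

Each of these spaces has a basis indexed by Lakshmibai--Seshadri (LS) paths \cite{Li98}, whose shape varies with $\sL$. The proof of Theorem \ref{thm_coh} is a flatness argument, and it gives no bijection between these sets of paths. One would like a single set, depending only on $\mu$ and $N$, which they all enumerate.

Zhu's global Schubert variety at Iwahori level is a flat family $M\to\A^1$ with general fiber $\Grb_\mu$ and special fiber $\cA(\mu)$. Let $M^{(N)}$ be its pullback along $t\mapsto t^N$. We shall see that $M^{(N)}$ has canonical singularities. It therefore has a \emph{terminalization}, that is, a crepant proper birational model with terminal singularities \cite{BCHM}; any crepant resolution is an example. Let $\cE_N(\mu)$ be the set of irreducible components of the special fiber of a terminalization. As a set of divisorial valuations it does not depend on the model. Each $E\in\cE_N(\mu)$ has a \emph{weight} $\wt(E)$. This is a coweight of $G$, which records the orders along $E$ of the canonical rational sections of the line bundles of central charge zero; see Definition \ref{def_wt}.

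Now transpose the affine Cartan matrix. The resulting algebra, which is twisted unless $G$ is simply laced, has the same Weyl group. Let $\check X_w$ be its Schubert variety indexed by $w^{-1}$, and let $\check\cA(\mu)$ be the union of the $\check X_w$ for $w\in\Adm(\mu)$. A weight $\Lambda$ of the dual algebra gives a line bundle $\check\sL(\Lambda)$. Our main result is Theorem \ref{thm_main}, of which the following is a special case.

\begin{thm}\label{thm_intro}
Let $N\ge1$. Every $E\in\cE_N(\mu)$ maps onto a Schubert variety $X_{w(E)}$. For every integral weight $\Lambda$ of level $N$ of the dual algebra, dominant or not, we have
\[
\big[\cO_{\check\cA(\mu)}\otimes\check\sL(\Lambda)\big]
=\sum_{E\in\cE_N(\mu)}e^{-\Lambda-\wt(E)}\,\big[\cO_{\check X_{w(E)}}\big]
\]
in the torus-equivariant $K$-theory of $\check\cA(\mu)$.
\end{thm}

Read from left to right, this refines the coherence theorem for the dual algebra. Up to the factor $e^{-\Lambda}$, the whole $K$-class depends only on the central charge. Its Schubert coefficients are nonnegative even when the line bundle is not ample, and they are enumerated by a set that does not involve $\Lambda$. Read from right to left, it determines the number of crepant divisors over every stratum of $M^{(N)}$. Taking Euler characteristics gives the following, which is proved in Section \ref{sec_app}.

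\begin{thm}\label{thm_intro2}
For dominant $\Lambda$ of level $N$, the sum $\sum_{E\in\cE_N(\mu)}e^{\Lambda+\wt(E)}$ is the character of the sum of the affine Demazure modules attached to the components of $\check\cA(\mu)$. If $\mu$ is minuscule, then
\[
\sum_{E\in\cE_N(\mu)}e^{\wt(E)}=\ch\,V_{N\mu},
\]
where $V_{N\mu}$ is the irreducible representation of $\check G$ of highest weight $N\mu$.
\end{thm}

For minuscule $\mu$ and $N=1$ this reflects the familiar fact that the components of $\cA(\mu)$ are indexed by the weights of $V_\mu$. For other $\mu$, exceptional divisors already appear when $N=1$.

Let us describe the proof. In Section \ref{sec_global} we show that $M^{(N)}$ is, along each Schubert cell, the product of that cell with a cone, and that the cone carries a torus-invariant logarithmic volume form. This step uses the line bundles on the global affine Grassmannian constructed in \cite{HY}. In Section \ref{sec_lc} we view a regular dominant weight $\Lambda$ of the dual algebra as a cocharacter which contracts all of these cones. Flowing a log canonical place backwards along $\Lambda$ moves its center up through a chain in the Bruhat order. By Theorem \ref{thm_lc}, the chain and the times spent at its members determine the place, and the place is $\Z$-valued exactly when these times satisfy Littelmann's integrality conditions. Thus the LS paths of the various regular shapes are coordinate systems on the one set $\cE_N(\mu)$. In Section \ref{sec_dual} we combine this with the Chevalley formula of \cite{PiR,LS}, and we remove the regularity assumption by a recurrence. Appendix \ref{sec_ex} contains examples.

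We now comment on earlier work. Resolutions of local models have been constructed in many special cases, see for instance \cite{Fa,Go,YZZ}. Cohen--Macaulayness is known in general \cite{HSY}. For unramified groups and minuscule $\mu$, the Gorenstein property at Iwahori level follows from \cite{He,BP}, as explained by Peng \cite{Pe}, who shows that it usually fails at other levels. An algebraic approach to Theorem \ref{thm_coh} in type $A$ is proposed in \cite{Fe}.

The work closest to our method is that of Knutson \cite{Kn}. He uses a regular dominant cocharacter to build orbifold resolutions of Richardson varieties whose dual complexes come from order complexes of Bruhat intervals; see also \cite{KS} for the singularities of these varieties. LS paths arise as values of quasi-valuations on sections in \cite{CFL}, where no Langlands duality occurs, and they are related to Mirkovi\'c--Vilonen cycles in \cite{GL}. The principle that integral log canonical places index bases on a dual side comes from \cite{BK,FG,GHK,GS}. What we add is the determination of these places, with their integral structure, for global Schubert varieties, and the resulting duality with the coherence theorem.

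The body of the paper treats twisted groups as well, and allows positive characteristic under a mild restriction. We use Zhu's theorem that the special fiber of $M$ is reduced, so we do not obtain an independent proof of Theorem \ref{thm_coh}. We do not treat mixed characteristic.

\section{Local structure of global Schubert varieties}\label{sec_global}

In Section \ref{sec_not} we fix notation and list the results that we quote. Section \ref{sec_slice} studies transversal slices. In Section \ref{sec_can} we compute their canonical sheaves and define the weight of a valuation.

\subsection{Notations}\label{sec_not}
Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let $G$ be a simple adjoint group over $k$ with a pinning, maximal torus $T$ and Weyl group $W$. Let $\tau$ be a diagram automorphism of order $r$, possibly trivial. We assume that $p\nmid r\cdot|\pi_1(G)|$. Let $\tau$ act on the variable $u$ by a primitive $r$-th root of unity, and let $\Fl$ be the quotient of $G((u))^\tau$ by its standard Iwahori subgroup.

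Let $H=T^\tau\times\Gm$, where $\Gm$ rotates $u$. Its character lattice is the affine root lattice
\[
Q=\bigoplus\nolimits_{i}\Z\alpha_i=X^*(T^\tau)\oplus\Z\delta ,
\]
where the $\alpha_i$ are the simple affine roots. Put $\check P=X_*(H)$. The \emph{level} of $\Lambda\in\check P_\Q$ is $\la\Lambda,\delta\ra$. We call $\Lambda$ dominant (resp.\ regular dominant) if all $\la\Lambda,\alpha_i\ra$ are nonnegative (resp.\ positive).

The extended affine Weyl group $X_*(T)_\tau\rtimes W^\tau=W_{\rm aff}\rtimes\Omega$ acts on $Q$ and $\check P$, and its elements index the $H$-fixed points of $\Fl$. We write $\varrho^\eta$ for the translation by $\eta\in X_*(T)_\tau$. When $\tau=1$ it is represented by $u^\eta$, so $\varrho^\eta\alpha=\alpha+\la\eta,\alpha\ra\delta$. Let $\Inv(w)$ be the set of positive affine roots $\beta$ with $w^{-1}\beta<0$, and let $\rho_w$ be their sum. The product $U_w\subset G[u]^\tau$ of the corresponding root subgroups is a group, which acts simply transitively on the Schubert cell $X_w^\circ$. Let $X_w$ be the closure of that cell.

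Fix a dominant $\mu\in X_*(T)$ with image $\bar\mu\in X_*(T)_\tau$, and put
\[
\Adm=\{w\mid w\le\varrho^\eta\text{ for some }\eta\in W^\tau\bar\mu\}.
\]
This poset has a least element $\varsigma\in\Omega$. Let $\G$ be the Bruhat--Tits group scheme over $\operatorname{Spec}k[u^r]$ attached to $(G,\tau)$, with Iwahori level at $0$. Let $\Gr_\G\to\A^1$ be its global affine Grassmannian, pulled back to the $r$-fold cover. It classifies a point $z$ of the cover, a $\G$-torsor, and a trivialization away from the image of $z$. Let $M\subset\Gr_\G$ be the global Schubert variety attached to $\mu$, as in \cite[\S3.3]{HY}. The groups $H$ and $U_w$ act on $M$. Weights of functions and sections always refer to the natural left action, so that $z$ has weight $\delta$.

We use the following results.
\begin{enumerate}
\item[(F1)] Each component of $\Fl$ is the flag variety of the affine Kac--Moody group of $(G,\tau)$, and all $X_w$ and $\Grb_\mu$ are normal \cite[Theorem 0.3, \S9]{PR}.
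\item[(F2)] The variety $M$ is flat and projective over $\A^1$, it is $\Grb_\mu\times\Gm$ over $\Gm$, and its fiber over $0$ is the reduced union of the $X_w$, $w\in\Adm$ \cite[Theorem 3]{Zhu}.
\item[(F3)] The canonical sheaf of $\Grb_\mu$ is $L^{-h^\vee}$, where $h^\vee$ is the dual Coxeter number, cf.\ \cite[\S6]{Zhu}. (By normality this can be checked on the open orbit, where it is the identity $\sum_{\alpha>0}\la\mu,\alpha\ra\alpha=h^\vee(\mu|\cdot)$.) Moreover $\Grb_\mu$ is Kawamata log terminal (klt). For $p=0$ this holds because its singularities are rational \cite[\S8.2]{Ku}, and for $p>0$ because it is strongly $F$-regular \cite{Ca,HW}.
\item[(F4)] A line bundle of central charge $c$ on the component of $\Fl$ containing $\varsigma$ extends to a line bundle on $M$ whose restriction to a nonzero fiber is $L^c$ \cite[\S\S3.4, 4.2]{HY}, \cite[Proposition 4.1]{Zhu}.
\end{enumerate}

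Until the end of Section \ref{sec_lc} we fix $N\ge1$, and we write $Y=M^{(N)}$ for the pullback of $M$ along $z=t^N$. Its special fiber $Y_0=\{t=0\}$ is that of $M$. Since $Y_0$ is reduced and $Y\setminus Y_0$ is normal, $Y$ is normal. The torus $H_N$ with character lattice $Q_N=Q+\Z\,\delta/N$ acts on $Y$, and $t$ has weight $\delta/N$. An eigenvector of $H_N$ will be called \emph{homogeneous}.

\subsection{Transversal slices}\label{sec_slice}
The next statement is an instance of a standard construction, cf.\ \cite{Br}.

\begin{prop}\label{prop_slice}
Each $w\in\Adm$ has an $H_N$-stable affine open neighborhood $Y_w\subset Y$, with an $H_N$-stable closed subvariety $S_w\ni w$, such that:
\begin{enumerate}
\item the action map $U_w\times S_w\to Y_w$ is an isomorphism;
\item the algebra $\cO(S_w)$ is generated by homogeneous functions whose weights are positive affine roots or $\delta/N$;
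\item $Y_w$ meets $X_x$ if and only if $x\ge w$, and $S_w\cap X_w=\{w\}$;
\item if $w$ is maximal in $\Adm$, then $\cO(S_w)=k[t]$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $Y_0$ is a closed subscheme of $\Fl$, the weights of $T_w^*Y$ are among $\delta/N$ and the affine roots $\gamma$ with $w^{-1}\gamma>0$. The negative roots that occur are the $-\beta$ for $\beta\in\Inv(w)$. Each occurs once, and together they form $T^*_wX_w^\circ$. If $\Lambda$ is a regular dominant cocharacter of $H_N$, then $w\Lambda$ is positive on all weights of $T_w^*Y$.

By Sumihiro's theorem, $w$ has an $H_N$-stable affine open neighborhood $Y_w$. The domain $\cO(Y_w)$ embeds in its completion at $w$, so $w\Lambda$ makes it a positively graded algebra with degree zero part $k$. Lift a weight basis of $T_w^*X_w^\circ$ to homogeneous functions $f_\beta$ on $Y_w$, and let $S_w$ be their zero scheme.

The action map $U_w\times Y\to Y$ is smooth. Its fiber over $w$ is $\{(g,g^{-1}w)\}$, and the $f_\beta$ are \'etale coordinates on this fiber at $(1,w)$. Hence $U_w\times S_w\to Y$ is \'etale at $(1,w)$. The source is also positively graded by $w\Lambda$, so the map lands in $Y_w$. A homomorphism of such graded algebras which is an isomorphism on completions is an isomorphism. This proves (1), and (2) follows from the graded Nakayama lemma.

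A closed $H_N$-stable set meets $Y_w$ if and only if it contains $w$. Also $Y_w\cap X_w=U_w\times(S_w\cap X_w)$ is a variety of dimension $\dim U_w$. This proves (3). If $w$ is maximal, then $Y_0\cap S_w$ is the reduced point $w$, so $t$ generates its maximal ideal. This proves (4).
\end{proof}

No choice is involved here: $Y_w$ and $S_w$ are the sets of points contracted to $w$ by $(w\Lambda)(s)^{-1}$ and by $\Lambda(s)^{-1}$ as $s\to0$, for any regular dominant cocharacter $\Lambda$.

Adjoin a greatest element $\infty$ to $\Adm$ and put $X_\infty=Y$. For $w\in\Adm$ and $w\le x\le\infty$, let $S_w^x=S_w\cap X_x$. As $Y_w\cap X_x=U_w\times S_w^x$, this is a normal irreducible variety.

\begin{definition}
Let $\Gamma(w,x)\subset Q_N$ be the subgroup generated by the weights of $\cO(S_w^x)$.
\end{definition}

The following lemma compares weights computed in two different slices.

\begin{lem}\label{lem_compare}
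Let $w<x$ in $\Adm$, and let $\mathcal F$ be an $H_N$-equivariant coherent sheaf on $X_x$. Suppose that there are equivariant isomorphisms
\[
\mathcal F(Y_w\cap X_x)\simeq\cO(U_w)\otimes F,\qquad \mathcal F(X_x^\circ)\simeq\cO(U_x)\otimes F',
\]
where $F$ is an equivariant $\cO(S_w^x)$-module and $F'$ is a representation of $H_N$. Then, modulo $\Gamma(w,x)$, the weights of $F'$ are exactly the weights of the homogeneous non-torsion elements of $F$.
\end{lem}
\begin{proof}
Let $D\subset H_N$ be the diagonalizable subgroup scheme with character group $Q_N/\Gamma(w,x)$. It acts trivially on $S_w^x$, so $F$ is a finite direct sum of $D$-isotypic submodules $F_\chi$. Let $q$ be a general point of $S_w^x$. The fiber of $F_\chi$ at $q$ is nonzero if and only if $F_\chi$ is not a torsion module. The dense open set $X_x^\circ\subset X_x$ is $U_w$-stable, so it contains $q$. Since $q$ is fixed by $D$, the fiber of $\mathcal F$ at $q$ is isomorphic as a $D$-module both to the fiber of $F$ and to $F'$.
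\end{proof}

\begin{prop}\label{prop_lattice}
\begin{enumerate}
\item If $w\le x\le y\le\infty$ and $w,x\in\Adm$, then $\Gamma(w,y)=\Gamma(w,x)+\Gamma(x,y)$.
\item Let $w=x_0<x_1<\dots<x_m=x$ be any saturated chain in $\Adm$, with $x_i=s_{\beta_i}x_{i-1}$. Then $\Gamma(w,x)=\sum_i\Z\beta_i$. In particular this group lies in $Q$ and is independent of $N$.
\item If $x\ge w$ is maximal in $\Adm$, then $\Gamma(w,\infty)=\Gamma(w,x)+\Z\,\delta/N$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We may assume $w<x$. Homogeneous functions on $S_w^x$ lift to $S_w^y$, so $\Gamma(w,x)\subset\Gamma(w,y)$. Let $J$ be the ideal of $X_x$ in $X_y$, and apply Lemma \ref{lem_compare} to the sheaves $J^m/J^{m+1}$. As $m$ varies, the weights of the spaces $F'$ are the weights of $\cO(S_x^y)$. The weights of the modules $F$ are weights of $\cO(S_w^y)$.

Conversely, let $f\in\cO(S_w^y)$ be nonzero and homogeneous. At the generic point of $S_w^x$ it lies in $J^m\setminus J^{m+1}$ for some $m$. After multiplying $f$ by a homogeneous function which is nonzero on $S_w^x$, we obtain a non-torsion element of the corresponding $F$. Thus $\cO(S_w^y)$ and $\cO(S_x^y)$ have the same weights modulo $\Gamma(w,x)$.

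(2) By (1) we may assume that $x=s_\beta w$ covers $w$, with $\beta>0$. Then $S_w^x$ is a positively graded normal curve, hence an affine line. The curve $U_{-\beta}w$ lies in $X_x$, and its tangent weight $-\beta$ at $w$ is not a weight of $T_wX_w^\circ$. So the coordinate on $S_w^x$ has weight $\beta$.

(3) This follows from (1) and Proposition \ref{prop_slice}(4).
\end{proof}

\subsection{The canonical sheaf and line bundles of central charge zero}\label{sec_can}

\begin{prop}\label{prop_can}
The canonical sheaf $\omega_Y$ is invertible. For every $w\in\Adm$, the sheaf $t^{-1}\omega_{S_w}$ has an $H_N$-invariant generator.
\end{prop}
\begin{proof}
Let $\rho$ be the sum of the affine fundamental weights. Its level is $h^\vee$, also in the twisted case \cite[\S6.1]{Kac}. By (F4), the line bundle $\sL(\rho)$ extends to a line bundle $\cL$ on $Y$ which is $L^{h^\vee}$ on the nonzero fibers. Since $Y$ is normal, $\cL$ has an $H_N$-linearization. For $w=y\varsigma$ with $y\in W_{\rm aff}$ we have $\rho_w=\rho-y\rho$. Hence we can normalize the linearization so that the fiber of $\cL$ at every $w\in\Adm$ has weight $\rho_w$.

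By (F3), the reflexive sheaf $\mathcal N=\omega_Y(Y_0)\otimes\cL$ is trivial on $Y\setminus Y_0=\Grb_\mu\times\Gm$. Its sections there form a free $k[t^{\pm1}]$-module of rank one. Let $\theta$ be a homogeneous generator.

If $w$ is maximal, then $Y_w=U_w\times\A^1$. There $\omega_Y(Y_0)$ is generated by the product of $dt/t$ with a volume form on $U_w$, which has weight $-\rho_w$. So $\mathcal N|_{Y_w}$ has an invariant generator, and $\theta$ is a constant multiple of $t^{m_w}$ times this generator. The weight of $\theta$ is then $m_w\delta/N$, so $m_w$ is the same for all maximal $w$. Multiplying $\theta$ by a power of $t$, we may assume that all $m_w$ are zero.

Now $\theta$ is invariant and generates $\mathcal N$ in codimension one, hence everywhere. Therefore $\omega_Y(Y_0)\simeq\cL^{-1}$ equivariantly, and its fiber at any $w\in\Adm$ has weight $-\rho_w$. The factor $U_w$ of $Y_w$ accounts for all of this weight. So $t^{-1}\omega_{S_w}$ is invertible and its fiber at $w$ has weight $0$. We conclude by the graded Nakayama lemma.
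\end{proof}

Let $\chi\in X^*(T^\tau)\subset Q$. It is a character of the fiber of $\G$ at $0$. Restricting the universal torsor to $0$ and applying $\chi$, we get a line bundle $\cL_\chi$ on $Y$, equivariant under $H_N$ and all $U_w$. Its fiber at $w$ has weight $w\chi$. Over $t\ne0$ the torsor is trivialized at $0$, which gives a nowhere vanishing section $\sigma_\chi$ of $\cL_\chi$ on $Y\setminus Y_0$. This section has weight $\chi$, and it is $U_w$-invariant because $\chi$ is trivial on unipotent elements.

\begin{definition}\label{def_wt}
Let $v$ be a $\Q$-valued valuation with a center on $Y$. Its \emph{weight} is the element $\wt(v)\in\check P_\Q$ of level zero such that
\[
\la\wt(v),\chi\ra=-v(\sigma_\chi)\qquad\text{for all }\chi\in X^*(T^\tau).
\]
Here $v(\sigma_\chi)$ is computed in a trivialization of $\cL_\chi$ at the center of $v$. For a prime divisor $E$ over $Y$ we put $\wt(E)=\wt(\ord_E)\in\check P$.
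\end{definition}

\section{Log canonical places of global Schubert varieties}\label{sec_lc}

We state the classification of log canonical places in Section \ref{sec_state}. Section \ref{sec_cone} treats products and cones, and the proof is completed in Section \ref{sec_pf}. Resolution of singularities is not used.

\subsection{Statement of theorem}\label{sec_state}
Let $Z$ be a normal variety with a divisor $\Delta$ such that $K_Z+\Delta$ is Cartier. Let $\Val(Z)$ be the set of valuations $q\cdot\ord_E$, where $q\in\Q_{\ge0}$ and $E$ is a prime divisor over $Z$. It includes the trivial valuation. The log discrepancy of such a valuation is $A(q\cdot\ord_E)=q\,(1+a(E,Z,\Delta))$, cf.\ \cite[\S2.3]{KM}. The pair is log canonical (lc) if $A\ge0$. In that case $\LC(Z)$ denotes the set of \emph{lc places}, that is, the $v\in\Val(Z)$ with $A(v)=0$. On $Y$, on $S_w$ and on their open subsets we always take $\Delta=\{t=0\}$.

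A \emph{weighted chain} is a sequence
\[
\pi=(w_1<\dots<w_n;\ 0=b_0<b_1<\dots<b_n),\qquad n\ge1,\quad w_j\in\Adm,\quad b_j\in\Q .
\]

\begin{thm}\label{thm_lc}
The pair $(Y,Y_0)$ is log canonical. Every regular dominant $\Lambda\in\check P_\Q$, say of level $c$, determines a bijection $\pi\mapsto v_\pi$ from the weighted chains to the nontrivial lc places, with the following properties.
\begin{enumerate}
\item The center of $v_\pi$ is $X_{w_1}$, and $v_\pi(t)=c\,b_n/N$.
\item $\wt(v_\pi)=\sum_{j=1}^n(b_j-b_{j-1})(w_j^{-1}\Lambda-\Lambda)$.
\item The value group of $v_\pi$ is $\sum_{j=1}^n b_j\la\Lambda,\Gamma(w_j,w_{j+1})\ra$, where $w_{n+1}=\infty$.
\end{enumerate}
\end{thm}

\begin{definition}
Let $\cE_N(\mu)$ be the set of prime divisors $E$ over $Y=M^{(N)}$ whose center lies in $Y_0$ and which are crepant, meaning that $a(E,Y,0)=0$. The components of $Y_0$ are included.
\end{definition}

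For each $w\in\Adm$ fix a maximal element $w^+\ge w$. We say that a weighted chain is \emph{$\Lambda$-integral} if $c\,b_n\in\Z$ and
\begin{equation}\label{eq_int}
b_j\la\Lambda,\Gamma(w_j,w_{j+1})\ra\subset\Z\quad(1\le j<n),\qquad b_n\la\Lambda,\Gamma(w_n,w_n^+)\ra\subset\Z .
\end{equation}
By Proposition \ref{prop_lattice}(2) this notion does not involve $N$.

\begin{cor}\label{cor_crepant}
The variety $Y$ has canonical singularities. The center of each $E\in\cE_N(\mu)$ is a Schubert variety $X_{w(E)}$. The bijection of Theorem \ref{thm_lc} identifies $\cE_N(\mu)$ with the set of $\Lambda$-integral weighted chains such that $c\,b_n=N$.
\end{cor}
\begin{proof}
We have $1+a(E,Y,0)=A(\ord_E)+\ord_E(t)$, and both terms on the right are nonnegative integers. If $\ord_E(t)=0$, then $A(\ord_E)\ge1$ by Theorem \ref{thm_lc}(1). So $Y$ is canonical, and $\cE_N(\mu)$ corresponds to the $\Z$-valued lc places $v$ with $v(t)=1$. Now apply Theorem \ref{thm_lc} and Proposition \ref{prop_lattice}(3).
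\end{proof}

\begin{remark}
If $p=0$, then $Y$ has a terminalization $Y'\to Y$ by \cite[Corollary 1.4.3]{BCHM}. The prime divisors on $Y'$ are exactly the crepant divisors over $Y$. Hence the special fiber of $Y'$ is reduced and its set of irreducible components is $\cE_N(\mu)$. This is the description used in the introduction.
\end{remark}

\subsection{Products and cones}\label{sec_cone}
Let $(Z,\Delta)$ be as above. We give $Z\times\A^1$, with coordinate $s$ on $\A^1$, the boundary $\Delta\times\A^1+Z\times\{0\}$. For $v\in\Val(Z)$ and $a\in\Q_{\ge0}$, define a valuation $v_a$ on $k(Z)(s)$ by
\[
v_a\Big(\sum\nolimits_m f_ms^m\Big)=\min_m\big(v(f_m)+am\big).
\]

\begin{lem}\label{lem_product}
We have $v_a\in\Val(Z\times\A^1)$ and $A(v_a)=A(v)$. Conversely, let $\nu\in\Val(Z\times\A^1)$, let $v$ be its restriction to $k(Z)$, and let $a=\nu(s)$. Then $v\in\Val(Z)$ and $A(\nu)\ge A(v)$, with equality only if $\nu=v_a$.
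\end{lem}
\begin{proof}
The restriction of a divisorial valuation to $k(Z)$ is divisorial or trivial, by Abhyankar's inequality and Zariski's lemma \cite[Lemma 2.45]{KM}. If $v=q\cdot\ord_E$ is nontrivial, choose a birational morphism $Z'\to Z$ such that $Z'$ is smooth, $E$ is a smooth divisor on $Z'$, and the crepant pullback of $\Delta$ is supported on $E$. A neighborhood of the generic point of $E$ in a normal model will do. If $v$ is trivial, take $Z'$ smooth and open in $Z\setminus\Delta$, and $E=\emptyset$.

Any extension $\nu$ of $v$ with $\nu(s)\ge0$ has a center on $Z'\times\A^1$. The difference $A(\nu)-A(v)$ is its log discrepancy for the reduced normal crossings divisor $E\times\A^1+Z'\times\{0\}$. This is nonnegative, and it vanishes exactly for the monomial valuations with rational weights. Those which extend $v$ are the $v_a$.
\end{proof}

Omitting $Z\times\{0\}$ from the boundary adds $\nu(s)$ to $A(\nu)$. Since $U_w$ is an affine space, it follows that for $Z$ open in $S_w$, the pair $U_w\times Z$ is lc if and only if $Z$ is lc. In that case restriction identifies $\LC(U_w\times Z)$ with $\LC(Z)$. In particular:
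\begin{equation}\label{eq_pull}
\text{the valuation ideals of any }v\in\LC(Y_w)\text{ are pulled back from }S_w,
\end{equation}
and $v$ has the same value group as its restriction to $k(S_w)$. We identify the two valuations.

Fix a regular dominant $\Lambda\in\check P_\Q$. Give a homogeneous function of weight $\gamma$ the degree $\la\Lambda,\gamma\ra$. By Proposition \ref{prop_slice}(2) this is a positive grading of $\cO(S_w)$. Put $S_w^*=S_w\setminus\{w\}$.

\begin{lem}\label{lem_cone}
Suppose that $S_w^*$ is lc. Then $S_w$ is lc, and there is a bijection
\[
\Q_{\ge0}\times\LC(S_w^*)\to\LC(S_w),\qquad(a,v')\mapsto a*_wv',
\]
where $(a*_wv')(\sum_df_d)=\min_d(v'(f_d)+ad)$ for $f_d$ of degree $d$. The center of $a*_wv'$ is $w$ if and only if $a>0$.
\end{lem}
\begin{proof}
After rescaling $\Lambda$ and $a$, we may assume that $\Lambda$ is a cocharacter of $H_N$. Consider the birational morphism
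\[
\Phi:S_w^*\times\A^1\to S_w\times\A^1,\qquad\Phi^*s=s,\quad\Phi^*f_d=s^df_d .
\]
Let $\omega$ be the generator in Proposition \ref{prop_can}. Since it is invariant, $\Phi$ preserves $\omega\wedge ds/s$. This form generates the log canonical sheaf on both sides, so $\Phi$ preserves log discrepancies.

Let $f_1,\dots,f_m$ be generators of $\cO(S_w)$ of positive degrees $d_1,\dots,d_m$. A valuation $\nu\in\Val(S_w\times\A^1)$ has a center on the source of $\Phi$ if and only if $\min_i(\nu(f_i)-d_i\nu(s))=0$. So, given $v\in\Val(S_w)$, there is exactly one $a\ge0$ for which $v_a$ has a center on the source, namely $a=\min_iv(f_i)/d_i$. It is positive if and only if $v$ is centered at $w$.

The source is lc by Lemma \ref{lem_product}, so $A(v)=A(v_a)\ge0$. If $A(v)=0$, the same lemma gives a unique $v'\in\LC(S_w^*)$ with $v_a=\Phi_*(v'_a)$. Conversely, for any $a\ge0$ and $v'\in\LC(S_w^*)$, the valuation $\Phi_*(v'_a)$ is an lc place of the target. It therefore equals $v_a$ for a unique $v\in\LC(S_w)$. Restricting the equality $v_a=\Phi_*(v'_a)$ to $\cO(S_w)$ gives the stated formula.
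\end{proof}

\subsection{Proof of Theorem \ref{thm_lc}}\label{sec_pf}
We first show by descending induction on $w\in\Adm$ that $Y_w$ is lc, and that the center on $Y$ of each element of $\LC(Y_w)$ is $X_x$ for some $w\le x\le\infty$. The case $x=\infty$ is the trivial valuation.

By Proposition \ref{prop_slice}(3), the open set $U_w\times S_w^*=Y_w\setminus X_w$ is covered by $Y\setminus Y_0$ and the $Y_x$ with $x>w$. The first of these is klt by (F3), and the induction hypothesis applies to the others. Hence $S_w^*$ is lc, and $\LC(S_w^*)$ consists of the lc places with center $X_x$ for $w<x\le\infty$. Lemma \ref{lem_cone} completes the induction. It also shows that the lc places with center $X_w$ are exactly the valuations $a*_wv'$, with $a>0$ and with $v'$ centered at some $X_x$, $x>w$. The pair $(a,v')$ is uniquely determined.

Thus $(Y,Y_0)$ is lc. Writing $a_j=b_j-b_{j-1}$, we obtain the required bijection as
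\[
v_\pi=a_1*_{w_1}\big(a_2*_{w_2}(\cdots(a_n*_{w_n}v_{\rm triv})\cdots)\big).
\]
The operations $a*_w$ commute with $H_N$, so every lc place is $H_N$-invariant. For a homogeneous $f\in\cO(S_w)[t^{-1}]$ of weight $\gamma$ we have
\begin{equation}\label{eq_shift}
(a*_wv')(f)=v'(f)+a\la\Lambda,\gamma\ra .
\end{equation}
Taking $f=t$ proves (1).

For (2), note that $\cL_\chi|_{Y_w}$ is pulled back from $S_w$, so it has a $U_w$-invariant homogeneous generator $e_w$ of weight $w\chi$. Then $\sigma_\chi/e_w\in\cO(S_w)[t^{-1}]$ has weight $\chi-w\chi$. By \eqref{eq_shift},
\[
\wt(a*_wv')=\wt(v')+a(w^{-1}\Lambda-\Lambda),
\]
and (2) follows.

It remains to prove (3). For $v\in\LC(Y_w)$, let $\Theta_w(v)\subset\Q\oplus Q_N$ be the group generated by the pairs $(v(f),\gamma)$, where $f\in\cO(S_w)$ is nonzero and homogeneous of weight $\gamma$. As $v$ is $H_N$-invariant, the first projection of $\Theta_w(v)$ is the value group of $v$. Define $\phi_a(m,\gamma)=(m+a\la\Lambda,\gamma\ra,\gamma)$. By \eqref{eq_shift},
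\begin{equation}\label{eq_shear}
\Theta_w(a*_wv')=\phi_a\big(\Theta_w(v')\big).
\end{equation}
We claim that if $v'$ has center $X_x$ with $x>w$, then
\begin{equation}\label{eq_change}
\Theta_w(v')=\Theta_x(v')+\big(0\oplus\Gamma(w,x)\big),
\end{equation}
where $\Theta_\infty(v')=0$. For $x=\infty$ this is the definition of $\Gamma(w,\infty)$.

Let $x\in\Adm$. A nonzero homogeneous function on $S_w^x$ lifts to a homogeneous function on $S_w$ of value $0$. So the left side of \eqref{eq_change} contains $0\oplus\Gamma(w,x)$. For $m\in\Q_{\ge0}$, consider the subquotient of $\cO_Y$
\[
\mathcal F_m=\{f\mid v'(f)\ge m\}\big/\{f\mid v'(f)>m\}.
\]
It is a torsion-free $H_N$-equivariant coherent sheaf on $X_x$. By \eqref{eq_pull}, applied to both $w$ and $x$, it satisfies the hypothesis of Lemma \ref{lem_compare}, with $F$ and $F'$ the corresponding subquotients of $\cO(S_w)$ and $\cO(S_x)$. Hence the homogeneous functions of value $m$ on $S_w$ and on $S_x$ have the same weights modulo $\Gamma(w,x)$. This proves \eqref{eq_change}.

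Since $\phi_a\phi_{a'}=\phi_{a+a'}$, equations \eqref{eq_shear} and \eqref{eq_change} give
\[
\Theta_{w_1}(v_\pi)=\sum_{j=1}^n\phi_{b_j}\big(0\oplus\Gamma(w_j,w_{j+1})\big).
\]
Projecting to the first factor proves (3). \qed

\section{Line bundles on the dual admissible locus}\label{sec_dual}

In this section we state and prove the main theorem. The regular dominant case is treated in Section \ref{sec_LS} and the general case in Section \ref{sec_rec}. From now on $N$ varies.

\subsection{Statement of theorem}
Let $\check\Fl$ be the flag variety over $\mathbb C$ of the affine Kac--Moody group whose Cartan matrix is the transpose of that of $(G,\tau)$. Its simple coroots are the $\alpha_i$, its canonical central element is $\delta$, and its Weyl group is $W_{\rm aff}$. We use its torus $\check H$ without loop rotation, whose character lattice is $\check P$.

For $w\in\Adm$, let $\check X_w\subset\check\Fl$ be the Schubert variety of $w^{-1}\varsigma\in W_{\rm aff}$, and let $\check\cA(\mu)$ be the reduced union of the $\check X_w$. For $\Lambda\in\check P$, let $\check\sL(\Lambda)$ be the equivariant line bundle attached to the weight $\varsigma^{-1}\Lambda$. Its fiber at $w^{-1}\varsigma$ has weight $-w^{-1}\Lambda$, and its central charge is the level of $\Lambda$. The Grothendieck group $K^{\check H}(\check\cA(\mu))$ of equivariant coherent sheaves is a free $\Z[\check P]$-module with basis $[\cO_{\check X_w}]$, $w\in\Adm$.

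Transposition preserves the extended affine Weyl group, and inversion carries $\Adm$ to the admissible set of $-\bar\mu$. So $\check\cA(\mu)$ is an admissible locus, translated to the neutral component, and every admissible locus of every affine type arises in this way.

\begin{thm}\label{thm_main}
Let $\Lambda\in\check P$ have level $N\ge1$. Then in $K^{\check H}(\check\cA(\mu))$ we have
\[
\big[\cO_{\check\cA(\mu)}\otimes\check\sL(\Lambda)\big]
=\sum_{E\in\cE_N(\mu)}e^{-\Lambda-\wt(E)}\,\big[\cO_{\check X_{w(E)}}\big].
\]
\end{thm}

\subsection{Crepant divisors and LS paths}\label{sec_LS}
Let $\Lambda\in\check P$ be regular dominant of level $N$. A weighted chain $\pi$ with $b_n=1$ defines a piecewise linear path. It moves in the direction $w_j^{-1}\Lambda$ for time $b_j-b_{j-1}$, in the order $j=n,\dots,1$. We call $w_n$ its initial direction and $w_1$ its final direction. Its endpoint is
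\[
\pi(1)=\sum\nolimits_j(b_j-b_{j-1})\,w_j^{-1}\Lambda .
\]
If $s_\beta x$ covers $x$, then the two directions differ by $\la\Lambda,\beta\ra$ times a real root of the dual algebra. The path turns from $w_{j+1}$ to $w_j$ at time $1-b_j$. So Littelmann's definition \cite{Li94} reads as follows. The path is an \emph{LS path} of shape $\varsigma^{-1}\Lambda$ if for each $j<n$ there is a saturated chain from $w_j$ to $w_{j+1}$, all of whose steps $x<s_\beta x$ satisfy $(1-b_j)\la\Lambda,\beta\ra\in\Z$. Let $\mathrm{LS}(\Lambda,\mu)$ be the set of these paths. It consists of all LS paths of this shape with initial direction in $\Adm$.

\begin{prop}\label{prop_LS}
The map $\pi\mapsto v_\pi$ gives a bijection $\mathrm{LS}(\Lambda,\mu)\to\cE_N(\mu)$. If $\pi$ corresponds to $E$, then $w(E)$ is the final direction of $\pi$, and $\pi(1)=\Lambda+\wt(E)$.
\end{prop}
\begin{proof}
Apply Corollary \ref{cor_crepant} with $c=N$, so that $b_n=1$. The last condition in \eqref{eq_int} holds because $\Lambda$ is integral. By Proposition \ref{prop_lattice}(2), the other conditions are those defining an LS path. The remaining assertions are parts (1) and (2) of Theorem \ref{thm_lc}.
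\end{proof}

Let $\mathcal I_w\subset\cO_{\check X_w}$ be the ideal of the reduced complement of the open cell. Scheme-theoretic intersections of unions of Schubert varieties are reduced \cite{Ma,Li98}. Hence
\begin{equation}\label{eq_ideal}
[\cO_{\check X_w}]=\sum_{x\le w}[\mathcal I_x],\qquad[\cO_{\check\cA(\mu)}]=\sum_{w\in\Adm}[\mathcal I_w].
\end{equation}
We use the Chevalley formula of Pittie and Ram \cite{PiR}, proved for Kac--Moody groups by Lenart and Shimozono \cite[Theorem 3.2]{LS}. For regular dominant $\Lambda$ it says that
\begin{equation}\label{eq_chev}
[\mathcal I_w\otimes\check\sL(\Lambda)]=\sum_{\pi\in\mathrm{LS}(\Lambda,\mu),\ w_n=w}e^{-\pi(1)}\,[\cO_{\check X_{w_1}}].
\end{equation}
In \cite{LS} it is written in the nil-Hecke ring of \cite{KK}. After the involution $e^\lambda\mapsto e^{-\lambda}$, their element $T_y$ is the class of the boundary ideal of the Schubert variety of $y$, and right multiplication by $e^\lambda$ is the tensor product with the line bundle attached to $\lambda$.

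Summing \eqref{eq_chev} over $w\in\Adm$ and using Proposition \ref{prop_LS}, we obtain Theorem \ref{thm_main} for regular dominant $\Lambda$.

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_rec}
Let $\Lambda\in\check P$ be arbitrary of level $N\ge1$. Choose a regular dominant $\Lambda'\in\check P$, say of level $c$, such that $\Lambda+\Lambda'$ is regular dominant. For $l\ge1$ and $m\ge0$ put
\[
F_l=\sum_{E\in\cE_l(\mu)}e^{-\wt(E)}[\cO_{\check X_{w(E)}}],\qquad
G_m=e^{\Lambda+m\Lambda'}\big[\cO_{\check\cA(\mu)}\otimes\check\sL(\Lambda+m\Lambda')\big].
\]
By Section \ref{sec_LS} we have $G_m=F_{N+mc}$ for $m\ge1$, and we must prove this for $m=0$. Let $d=|\Adm|$ and define
\[
q_w=e^{\Lambda'-w^{-1}\Lambda'},\qquad P(x)=\prod_{w\in\Adm}(1-q_wx)=\sum_{i=0}^dp_ix^i .
\]
Since $p_d$ is a unit of $\Z[\check P]$, it suffices to show that
\begin{equation}\label{eq_rec}
\sum_{i=0}^dp_i\,G_{d-i}=0\qquad\text{and}\qquad\sum_{i=0}^dp_i\,F_{N+(d-i)c}=0 .
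\end{equation}

Tensoring with $e^{\Lambda'}\check\sL(\Lambda')$ sends $G_m$ to $G_{m+1}$. This operator is triangular in the Schubert basis with diagonal entries $q_w$. The first relation in \eqref{eq_rec} is therefore the Cayley--Hamilton theorem.

For the second, apply Corollary \ref{cor_crepant} with $\Lambda'$. It identifies $\bigsqcup_{l\ge1}\cE_l(\mu)$ with the set of all $\Lambda'$-integral weighted chains, where $l=c\,b_n$. Since $\Lambda'$ is integral, the conditions on a chain depend only on the numbers $a_j=b_j-b_{j-1}$ modulo $\Z$. They also bound the denominators of the $b_j$. Hence there are finitely many $\Lambda'$-integral chains with all $a_j\in(0,1]$, and every $\Lambda'$-integral chain is obtained from exactly one of these by adding nonnegative integers to the $a_j$.

By Theorem \ref{thm_lc}, adding $1$ to $a_j$ preserves $w(E)$, increases $l$ by $c$, and multiplies $e^{-\wt(E)}$ by $q_{w_j}$. So $\sum_{l\ge1}F_lx^l$ is a finite sum of terms
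\[
\frac{e^{-\wt(E)}[\cO_{\check X_{w_1}}]\,x^{c\,b_n}}{\prod_{j=1}^n(1-q_{w_j}x^c)},\qquad b_n\le n .
\]
The $w_j$ in each term are distinct. Thus $P(x^c)\sum_{l\ge1}F_lx^l$ is a polynomial in $x$ of degree at most $dc$. Its coefficient of $x^{N+dc}$ vanishes, which is the second relation in \eqref{eq_rec}. \qed

\section{Applications to affine Demazure modules and to special fibers}\label{sec_app}

\subsection{Consequences for the coherence theorem}
The following is immediate from Theorem \ref{thm_main} and Proposition \ref{prop_LS}.

\begin{cor}\label{cor_coh}
\begin{enumerate}
\item For $\Lambda\in\check P$ of positive level, the class $e^\Lambda[\cO_{\check\cA(\mu)}\otimes\check\sL(\Lambda)]$ depends only on the level. Its coefficients in the Schubert basis lie in $\Z_{\ge0}[\check P]$.
\item For regular dominant $\Lambda,\Lambda'\in\check P$ of the same level, there is a canonical bijection $\mathrm{LS}(\Lambda,\mu)\to\mathrm{LS}(\Lambda',\mu)$, which matches paths defining the same valuation. It preserves final directions and shifts endpoints by $\Lambda'-\Lambda$. These bijections are compatible with composition.
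\end{enumerate}
\end{cor}

The independence in (1) can also be obtained by specializing $K$-classes along the dual global Schubert variety. That argument gives neither the positivity nor the bijections.

\subsection{The character of the special fiber}
Let $\Lambda\in\check P$ be dominant of level $N\ge1$. For $w\in\Adm$, let $\check D(\Lambda,w)$ be the Demazure module of the dual algebra generated by an extremal vector of weight $w^{-1}\Lambda$. All of these lie in the integrable module of highest weight $\varsigma^{-1}\Lambda$.

\begin{thm}\label{thm_char}
We have
\[
\sum_{E\in\cE_N(\mu)}e^{\Lambda+\wt(E)}=\ch\sum_{\eta\in W^\tau\bar\mu}\check D(\Lambda,\varrho^\eta).
\]
If $\tau=1$ and $\mu$ is minuscule, then $\sum_Ee^{\wt(E)}$ is the character of the irreducible representation $V_{N\mu}$ of $\check G$.
\end{thm}
\begin{proof}
By the theorem of Kumar and Mathieu \cite[Theorem 8.2.2]{Ku}, the Euler characteristic of $\cO_{\check X_w}$ is $1$, and that of $\cO_{\check X_w}\otimes\check\sL(\Lambda)$ is the dual of $\ch\,\check D(\Lambda,w)$. By \cite{Li98}, the module $\sum_w\check D(\Lambda,w)$ has a basis of weight vectors $\bigsqcup_wB_w$ such that each $\check D(\Lambda,w)$ is spanned by the $B_x$ with $x\le w$. By \eqref{eq_ideal}, the Euler characteristic of $\mathcal I_w\otimes\check\sL(\Lambda)$ is then the dual of the character of $B_w$. The first assertion follows by taking Euler characteristics in Theorem \ref{thm_main}.

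For the second, let $\Lambda$ be the element of level $N$ which vanishes on $X^*(T)$. Then $\varrho^{-\eta}\Lambda=\Lambda+N\eta$. As $\mu$ is minuscule, $\Lambda+N\mu$ is dominant, so it is the highest weight. The extremal vectors of weights $\Lambda+N\eta$ are therefore the extremal vectors of the top $\check G$-submodule $V_{N\mu}$. This submodule is stable under the affine Borel subalgebra and is generated under it by its lowest weight vector. So it is the sum of the $\check D(\Lambda,\varrho^\eta)$.
\end{proof}

Finally we count the divisors over the most singular point $\varsigma$. Let $\check\rho\in\check P$ take the value $1$ on every $\alpha_i$. Its level is the Coxeter number $h$ of the affine root system. Let $\cE_0(\mu)$ be a one-point set, and put $\cE_l(\mu)=\emptyset$ for $l<0$.

\begin{cor}\label{cor_worst}
Let $\mu\ne0$ and $N\ge1$. The set of $E\in\cE_N(\mu)$ with $w(E)=\varsigma$ is in bijection with $\cE_{N-h}(\mu)$.
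\end{cor}
\begin{proof}
Use Corollary \ref{cor_crepant} with $\Lambda=\check\rho$. For $x>\varsigma$ the group $\Gamma(\varsigma,x)$ contains a simple root. So if $w_1=\varsigma$, then \eqref{eq_int} forces $b_1$ to be a positive integer. Subtract $1$ from $b_1,\dots,b_n$, and delete $w_1$ if $b_1$ becomes $0$. This is the required bijection, with the empty chain corresponding to $\cE_0(\mu)$.
\end{proof}

\appendix
\section{Examples of Theorem \ref{thm_main}}\label{sec_ex}

\subsection{Untwisted case}
\begin{enumerate}
\item Let $G=\mathrm{PGL}_n$ and $\mu=\check\omega_1$. The slice at $\varsigma$ is the toric hypersurface $x_1\cdots x_n=t^N$. Its crepant divisors correspond to the solutions of $m_1+\dots+m_n=N$ in nonnegative integers, which are the weights of $\mathrm{Sym}^N\mathbb C^n$. For $n=2$, the dual locus is a union of two lines $C_1,C_2$ meeting in a point. Nonequivariantly, Theorem \ref{thm_main} says that a line bundle of degrees $(a,N-a)$ has class $[\cO_{C_1}]+[\cO_{C_2}]+(N-1)[\cO_{\rm pt}]$. The last coefficient counts the exceptional curves of the singularity $x_1x_2=t^N$.

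\item Let $G=\mathrm{PGSp}_4$ and let $\mu$ be minuscule. The general fiber is a three-dimensional quadric, and $\dim H^0(\Grb_\mu,L)=5$. On the other hand $V_\mu$ has dimension $4$, and $|\cE_N(\mu)|=\binom{N+3}{3}$ is the Hilbert function of $\mathbb P^3$. So the passage to the dual root system is necessary.

\item Let $G=\mathrm{PGL}_2$ and $\mu=\check\alpha$. Then $\Adm=\{e,s_0,s_1,s_0s_1,s_1s_0\}$. The two covers of $s_1$ are given by the roots $\beta=\alpha_0$ and $\beta'=\alpha_0+2\alpha_1$. For regular dominant $\Lambda\in\check P$ of level $N$, the number of LS paths with final direction $s_1$ is
\[
1+(\la\Lambda,\beta\ra-1)+(\la\Lambda,\beta'\ra-1)=2N-1 .
\]
The summands depend on $\Lambda$, but the sum does not, because $\beta+\beta'=2\delta$. The same holds for $s_0$. Corollary \ref{cor_worst} gives $|\cE_N(\mu)|=4N+|\cE_{N-2}(\mu)|$, in agreement with the dimension $(N+1)^2$ of the Demazure module.
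\end{enumerate}

\subsection{Twisted case}
Let $G=\mathrm{PGL}_3$, $\tau\ne1$ and $\mu=\check\omega_1$. The affine type is $A_2^{(2)}$, with $\delta=\alpha_0+2\alpha_1$ and $h=3$. The set $\Adm$ is as in the last example. The covers of $s_0$ are given by $\alpha_1$ and $\alpha_0+\alpha_1$, whose sum is $\delta$. Those of $s_1$ are given by $\alpha_0$ and $\alpha_0+4\alpha_1$, whose sum is $2\delta$. So there are $N-1$ crepant divisors with center $X_{s_0}$ and $2N-1$ with center $X_{s_1}$. Together with the two components of the special fiber, this gives $|\cE_N(\mu)|=3N+|\cE_{N-3}(\mu)|$. Hence $|\cE_N(\mu)|=\binom{N+2}{2}=\dim H^0(\mathbb P^2,\cO(N))$, as Theorem \ref{thm_char} and the twisted coherence theorem predict.

\end{document}
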